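\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathsf D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title[Optimal time regularity under a bounded slope condition]
{Optimal Time Regularity of Dynamic Data under a Bounded Slope Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how irregular in time the boundary values of
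\[
 \partial_tu-\Div_x\nabla_\xi f(\nabla u)=0
\]
may be if the bounded slope condition is to produce a solution that is Lipschitz continuous in space. For an arbitrary convex integrand $f$ and an arbitrary concave modulus of continuity $\omega$ in time, we give a necessary and sufficient condition for solvability on all bounded convex domains. For integrands that are uniformly convex outside a ball, and for many degenerate ones, it reads $\int_0\omega(\tau)\tau^{-3/2}\dd\tau<\infty$. No convex integrand admits a weaker condition, while among general convex integrands every critical H\"older exponent between $\frac12$ and $1$ occurs.
\end{abstract}

\subjclass[2020]{35A01, 35B45, 35K61, 49J40}
\keywords{Parabolic equations, bounded slope condition, Lipschitz solutions, Dini condition}
\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon\R^n\to\R$, $n\ge2$, be a convex function and $\Omega\subset\R^n$ a bounded, open, convex set. By a theorem going back to Haar \cite{Haar}, the integral $\int_\Omega f(\nabla v)\dd x$ has a Lipschitz minimizer whenever the boundary values satisfy the \emph{bounded slope condition}; see \cite[Chapter~1]{Giusti}. For functionals with lower order terms we refer to \cite{BB,Cellina,GT}. The evolutionary counterpart is the Cauchy--Dirichlet problem
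\begin{equation}\label{CD}
\left\{\begin{array}{cl}
 \partial_tu-\Div_x\nabla_\xi f(\nabla u)=0&\text{in }\Omega_T=\Omega\times(0,T),\\[3pt]
 u=g&\text{on the parabolic boundary }\partial_{\mathcal P}\Omega_T,
\end{array}\right.
\end{equation}
where $0<T<\infty$. For time-independent $g$, B\"ogelein, Duzaar, Marcellini and Signoriello \cite{BDMS} solved it for every convex $f$. One-sided conditions and time-dependent integrands are treated in \cite{BS,SS}.

The work closest to ours is that of B\"ogelein, Duzaar and Treu \cite{BDT}, who allow $g$ to depend on time. They obtain a solution with bounded spatial gradient if $\Omega$ is uniformly convex, if $f$ is uniformly convex and $C^{1,1}$ outside the unit ball, and if both $g$ and the slopes in the bounded slope condition are Lipschitz continuous in time. For special classes of equations, less regularity in time is known to suffice. Dini conditions are classical for the heat equation and other linear equations, cf.\ Kamynin and Khimchenko \cite{KK}, and Lieberman \cite{Lieberman} treats data in parabolic H\"older classes for quasilinear equations under structure conditions on the coefficients.

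This leads to the question of exactly which moduli of continuity in time can be allowed for a given convex integrand. We answer it without any assumption on the growth, smoothness or ellipticity of $f$.

\subsection{Lipschitz solutions}
Our data need not have a time derivative in $L^2$, and $f$ need not be differentiable. We therefore use the subdifferential $\partial f$.

\begin{definition}\label{def:sol}
A function $u\in C^0(\overline{\Omega_T})$ with $\nabla u\in L^\infty(\Omega_T,\R^n)$ is a \emph{Lipschitz solution} of the equation $\eqref{CD}_1$ if $\partial_tu=\Div\sigma$ in the sense of distributions for a measurable field $\sigma$ with $\sigma\in\partial f(\nabla u)$ a.e. It is a Lipschitz solution of \eqref{CD} if, in addition, $u=g$ on $\partial_{\mathcal P}\Omega_T$.
\end{definition}

The field $\sigma$ is automatically bounded. Lipschitz solutions of \eqref{CD} are unique, and if $\partial_tg\in L^2(\Omega_T)$ they are exactly the variational solutions of \cite{BDT}; see \S\,\ref{sec:prop}.

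\subsection{The main results}
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,T]$ with $\omega(0)=0<\omega(T)$. We write
\[
 \eps(\tau):=\frac{\tau}{\omega(\tau)},\qquad
 \D(\omega):=\int_0^T\frac{\omega'(\tau)}{\sqrt\tau}\dd\tau
 =\frac{\omega(T)}{\sqrt T}+\frac12\int_0^T\frac{\omega(\tau)}{\tau^{3/2}}\dd\tau .
\]
For $Q\ge0$, we call $g\colon\overline\Omega\times[0,T]\to\R$ a \emph{$(Q,\omega)$-datum} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Each $g(\cdot,t)$ is $Q$-Lipschitz, and for all $x_o\in\partial\Omega$ and $t\in[0,T]$ there are $w^\pm\in\R^n$ with $|w^\pm|\le Q$ and
\[
 w^-\cdot(x-x_o)\le g(x,t)-g(x_o,t)\le w^+\cdot(x-x_o)\quad\text{for all }x\in\partial\Omega .
\]
\item\label{A2} $|g(x,t)-g(x,t')|\le\omega(|t-t'|)$ for all $x,t,t'$.
\end{enumerate}
Nothing is assumed about the dependence of $w^\pm$ on $t$.

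Only the restrictions of $f$ to lines will matter. Given an oriented segment $S=[w,w+L\nu]$ with $|\nu|=1$ and $L>0$, we put
\[
 h(p):=f(w+p\nu),\qquad \cE(r,p):=h(r)-h(p)+h'_-(p)(p-r)\quad\text{for }r<p,
\]
where $h'_\pm$ are the one-sided derivatives. Thus $\cE$ is the Weierstrass excess function of $h$. The \emph{excess length} of $S$ is
\[
 \cL(S):=\inf\bigg\{\sum_{j=1}^N\sqrt{\cE(p_{j-1},p_j)}\ :\ N\ge1,\ 0=p_0<\dots<p_N=L\bigg\}.
\]

\begin{theo}[Existence for Dini data]\label{thm:dini}
Let $g$ be a $(Q,\omega)$-datum. Suppose that $L>0$ satisfies
\begin{equation}\label{length}
 \cL([w,w+L\nu])\ge3\,\D(\omega)\qquad\text{whenever }|w|\le3Q,\ |\nu|=1.
\end{equation}
Then \eqref{CD} has a unique Lipschitz solution, and
\[
 \|\nabla u\|_{L^\infty(\Omega_T,\R^n)}\le3Q+L .
\]
Such an $L$ exists whenever $\D(\omega)<\infty$ and, for some $\lambda>0$, we have $D^2f\ge\lambda|\xi|^{-2}\,\mathrm{Id}$ outside a ball in the sense of distributions.
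\end{theo}

The condition $\D(\omega)<\infty$ covers data that are H\"older continuous in time with any exponent larger than $\frac12$. It also covers data for which $t\mapsto\|\partial_tg(\cdot,t)\|_{L^\infty}$ lies in the Lorentz space $L^{2,1}(0,T)$; take for $\omega'$ the decreasing rearrangement of this function. Together with Remark~\ref{rem:T}, the theorem contains the existence theorem of \cite{BDT}. The next result shows that the Dini condition cannot be relaxed for any integrand, and that \eqref{length} is sharp up to a dimensional constant.

\begin{theo}[Optimality]\label{thm:opt}
Let $f$ be any convex function.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Let $\D(\omega)=\infty$. Assume that $\partial\Omega$ contains a relatively open piece of a hyperplane, or that $\omega'(\tau)\ge\tau^{-2/5}$ for small $\tau$. Then \eqref{CD} with $g(x,t)=-\omega(T-t)$ has no Lipschitz solution.
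\item Let $S=[w,w+L\nu]$ and $d>4\sqrt n\,\cL(S)$. There are a half-ball $\Omega$, a modulus $\omega$ with $\D(\omega)\le d$, and a $(|w|,\omega)$-datum for which \eqref{CD} has no Lipschitz solution with $\|\nabla u-w\|_{L^\infty}<L$.
\end{enumerate}
\end{theo}

For instance, (a) applies in every $\Omega$ if $\omega'(\tau)=\tau^{-1/2}/|\log\tau|$ near $0$. Hence $L^{2,1}$ can never be replaced by $L^2$.

A particular integrand may tolerate some Dini moduli and not others. To describe which ones, we set
\[
 E(r,q):=\int_r^\infty\big(q-h'(p)\big)_+\dd p,\qquad E(r,-\infty):=0 .
\]

\begin{definition}\label{def:chain}
A \emph{chain} for $\omega$ on $S=[w,w+L\nu]$ consists of numbers
\[
 T=\tau_0>\dots>\tau_N>0,\qquad 0=r_0\le\dots\le r_N\le L,\qquad q_1,\dots,q_N\le h'_+(L)
\]
such that, with $q_0:=-\infty$,
\begin{equation}\label{chain}
 \eps(\tau_k)E(r_k,q_k)\ge\eps(\tau_{k-1})E(r_k,q_{k-1})+\omega(\tau_{k-1})
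 \qquad\text{for }k=1,\dots,N.
\end{equation}
The segment $S$ \emph{absorbs} $\omega$ if it carries chains with arbitrarily small $\tau_N$.
\end{definition}

\begin{theo}[Characterization]\label{thm:char}
For a convex $f\colon\R^n\to\R$ and a modulus $\omega$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every bounded, open, convex $\Omega$, all $Q,\Lambda>0$ and every $(Q,\Lambda\omega)$-datum, problem \eqref{CD} has a Lipschitz solution.
\item The same holds with a bound for $\|\nabla u\|_{L^\infty}$ depending only on $f,\omega,Q,\Lambda$.
\item For all $Q,\Lambda>0$ there is $L>0$ such that every segment $[w,w+L\nu]$ with $|w|\le Q$ absorbs $\Lambda\omega$.
\end{enumerate}
\end{theo}

In this case we call $\omega$ \emph{admissible} for $f$. By Theorems~\ref{thm:dini} and~\ref{thm:opt}, the admissible moduli for the integrands of \cite{BDT} are exactly those with $\D(\omega)<\infty$. In general, the answer is not determined by the growth of $f$.

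\begin{cor}\label{cor:ex}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $f$ is piecewise affine on some ray, with locally finitely many pieces, then every admissible modulus satisfies $\omega(\tau)\le C\tau$.
\item For each $\theta\in(\frac12,1)$ there is a convex $f$ of quadratic growth for which $\tau^\alpha$ is admissible if $\theta<\alpha\le1$ and not admissible if $0<\alpha<\theta$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:char} concerns the class of all convex domains. We do not characterize solvability in one fixed curved domain.

\subsection{Novelty and key technical tools}
As in \cite{BDMS,BDT}, comparison of $u$ with its translates reduces the gradient bound to an estimate at the lateral boundary. We freeze the affine function from \ref{A1} at one time $t_o$. Before $t_o$, the datum lies below this function by at most $\omega(t_o-t)$, a quantity whose speed is unbounded. We therefore use a finite sequence of planar traveling waves as barriers, one of speed $1/\eps(\tau_k)$ for each scale $\tau_k$. Each wave is used in a boundary layer, and inequality \eqref{chain} says that the preceding wave controls it on the inner side of that layer.

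For the converse we use functions built from the convex conjugate of $f$. They were introduced by Cellina \cite{Cellina}, and in \cite{BDT} the convex ones serve as lower barriers. We place them \emph{above} the solution, where they force a large slope. The link between the two constructions is a dichotomy in one variable (Proposition~\ref{prop:dich}): one recursive procedure yields either chains or a nested family of upper barriers. The two alternatives match up to the factor $3n+4$ in the modulus.

\subsection{Explicit bounds in specific examples}\label{sec:ex}
For $r<p$ we have
\begin{equation}\label{excess}
 \cE(r,p)=\int_{(r,p)}(s-r)\dd h'(s),\qquad
 E(r,h'_+(p))=\int_{(r,p]}(s-r)\dd h'(s).
\end{equation}
(An integral of this type also governs stationary problems with radial integrands of linear growth; see \cite{BBM}.) Consequently,
\[
 h''\ge\lambda\ \text{ on }(A,B)\subset(0,L)\quad\Longrightarrow\quad
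 \cL(S)\ge\sqrt{\lambda/2}\,(B-A).
\]
If $D^2f\ge\lambda\,\mathrm{Id}$ outside the unit ball, as in \cite{BDT}, we take $A=3Q+1$, $B=L$, and Theorem~\ref{thm:dini} gives
\[
 \|\nabla u\|_{L^\infty}\le6Q+1+5\lambda^{-1/2}\,\D(\omega).
\]
For $f(\xi)=|\xi|^m$ with $m>1$, we take $L\ge12Q$, $A=L/2$, $B=L$ and find
\[
 \|\nabla u\|_{L^\infty}\le15Q+C(m)\,\D(\omega)^{2/m}.
\]
Using a coordinate with $|\nu_i|\ge n^{-1/2}$, one sees in the same way that \eqref{length} holds for large $L$ if $\D(\omega)<\infty$ and $f(\xi)=\sum_i|\xi_i|^{m_i}$ with arbitrary $m_i>1$.

Finally, let $D^2f\ge\lambda|\xi|^{-2}\,\mathrm{Id}$ for $|\xi|>\varrho$, which allows linear growth. If $|w|\le3Q$, then $h''\ge\lambda/(4p^2)$ for $p>A:=3Q+\varrho$. For $A\le r<p$ and $y=\log(p/r)$ this gives
$\cE(r,p)\ge\frac\lambda4(y-1+e^{-y})\ge\frac\lambda{12}\min\{y,y^2\}$.
Since $\min\{\sqrt y,y\}$ is subadditive and $\cE$ is nonincreasing in $r$,
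\begin{equation}\label{log}
 \cL(S)\ge\sqrt{\tfrac{\lambda}{12}\log(L/A)}\qquad\text{for }L\ge eA .
\end{equation}

\section{Notations and Preliminaries}

By concavity, a modulus is subadditive, $\eps$ is nondecreasing, and
\begin{equation}\label{concave}
 \omega(\tau)\le\omega(\tau')+\tau/\eps(\tau')\qquad\text{for all }\tau\in[0,T],\ \tau'\in(0,T].
\end{equation}
We recall the chain rule $[h'_-(p),h'_+(p)]=\{\eta\cdot\nu:\eta\in\partial f(w+p\nu)\}$; see \cite[Theorem~23.9]{Rock}. For $r\le L$ and $q\le h'_+(L)$ we have
\begin{equation}\label{Emax}
 E(r,q)=\max_{r\le p\le L}\big[q(p-r)-h(p)+h(r)\big],\qquad E(L,q)=0 .
\end{equation}

\subsection{Affine minorants}
The following is a variant of \cite[Lemma~2.3]{BDMS}.

\begin{lem}\label{lem:affine}
Let $g$ be a $(Q,\omega)$-datum, $t_o\in[0,T]$, and let $\nu$ be the outer unit normal of a supporting hyperplane at $x_o\in\partial\Omega$. There is $w$ with $|w|\le3Q$ such that $\ell(x):=g(x_o,t_o)+w\cdot(x-x_o)$ satisfies
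\[
 g(x,t)\ge\ell(x)-\omega(t_o-t)\qquad\text{on }\overline\Omega\times[0,t_o].
\]
\end{lem}

\begin{proof}
The function $g(x,t_o)-g(x_o,t_o)-w^-\cdot(x-x_o)$ is $2Q$-Lipschitz and nonnegative on $\partial\Omega$. Since $\operatorname{dist}(x,\partial\Omega)\le\nu\cdot(x_o-x)$ in $\Omega$, it is at least $2Q\nu\cdot(x-x_o)$ there. Take $w=w^-+2Q\nu$ and use \ref{A2}.
\end{proof}

\subsection{The comparison principle}

\begin{lem}\label{lem:comp}
Let $U\subset\R^n$ be bounded and open. For $i=1,2$ let $v_i\in L^2(a,b;W^{1,2}(U))\cap C^0([a,b];L^2(U))$ satisfy $\partial_tv_i=\Div\sigma_i$ with $\sigma_i\in L^2$, and suppose that $(\sigma_1-\sigma_2)\cdot(\nabla v_1-\nabla v_2)\ge0$ a.e. If $(v_1-v_2)_+$ belongs to $L^2(a,b;W^{1,2}_0(U))$ and vanishes at $t=a$, then $v_1\le v_2$.
\end{lem}

\begin{proof}
Put $z=v_1-v_2$ and denote Steklov averages in time by a subscript $\delta$. From $0\le(z_\delta)_+\le(z_+)_\delta$ we see that $(z_\delta)_+$ is an admissible test function in $\partial_tz_\delta=\Div(\sigma_1-\sigma_2)_\delta$. As $\delta\downarrow0$ we obtain
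\[
 \tfrac12\|z_+(t)\|_{L^2(U)}^2=-\int_a^t\!\!\int_{U\cap\{z>0\}}(\sigma_1-\sigma_2)\cdot\nabla z\dd x\dd t'\le0.\qedhere
\]
\end{proof}

We use Cellina's functions in a truncated form, which is finite for every $f$.

\begin{lem}\label{lem:cellina}
Let $R,\eps>0$, let $F-\eps f$ be affine, and put
\[
 \Phi(x):=\max_{|\xi|\le R}\big[\xi\cdot x-F(\xi)\big].
\]
Let $u$ be a Lipschitz solution of $\eqref{CD}_1$ in $\Omega\times(a,b)$ with $|\nabla u|\le R$, and let $c\in\R$. If $u\le\Phi+nt/\eps+c$ on the parabolic boundary, then the same holds in $\Omega\times[a,b]$.
\end{lem}

\begin{proof}
Let $y=\nabla(F-\eps f)$ and $\sigma_2(x)=(x-y)/\eps$, so that $\Div\sigma_2=n/\eps$. Wherever the Lipschitz function $\Phi$ is differentiable, the maximum is attained at $\nabla\Phi(x)$. Hence $f(\xi)\ge f(\nabla\Phi)+\sigma_2\cdot(\xi-\nabla\Phi)$ for $|\xi|\le R$. Taking $\xi=\nabla u$ and adding the subgradient inequality for $\sigma$ gives $(\sigma-\sigma_2)\cdot(\nabla u-\nabla\Phi)\ge0$. Now apply Lemma~\ref{lem:comp}.
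\end{proof}

\section{Properties of Lipschitz solutions}\label{sec:prop}

By Lemma~\ref{lem:comp}, any two Lipschitz solutions of $\eqref{CD}_1$ satisfy
\begin{equation}\label{maxpr}
 \sup_{\Omega_T}|u_1-u_2|=\sup_{\partial_{\mathcal P}\Omega_T}|u_1-u_2| .
\end{equation}
In particular, \eqref{CD} has at most one Lipschitz solution.

\begin{lem}\label{lem:stab}
Let $u_i$ be Lipschitz solutions with data $g_i$ and $|\nabla u_i|\le M$. If $g_i\to g$ uniformly, then \eqref{CD} has a Lipschitz solution with $|\nabla u|\le M$.
\end{lem}

\begin{proof}
By \eqref{maxpr}, $u_i$ converges uniformly to some $u$. Along a subsequence, $\nabla u_i\to\nabla u$ and $\sigma_i\to\sigma$ weakly$^*$ in $L^\infty$, and $\partial_tu=\Div\sigma$. For $0\le\varphi\in C_0^\infty(\Omega_T)$, mollification shows that
\[
 \iint\varphi\,\sigma_i\cdot\nabla u_i\dd x\dd t=\iint\big[\tfrac12u_i^2\partial_t\varphi-u_i\sigma_i\cdot\nabla\varphi\big]\dd x\dd t,
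\]
and the same identity holds for $(u,\sigma)$. Thus $\iint\varphi\,\sigma_i\cdot\nabla u_i\to\iint\varphi\,\sigma\cdot\nabla u$. By lower semicontinuity, the inequality $f(\xi)\ge f(\nabla u_i)+\sigma_i\cdot(\xi-\nabla u_i)$, integrated against $\varphi$, passes to the limit for every $\xi\in\R^n$. Hence $\sigma\in\partial f(\nabla u)$ a.e.
\end{proof}

Following Lichnewsky and Temam \cite{LT}, the authors of \cite{BDT} call $u$ a \emph{variational solution} if $u$ and $\nabla u$ are bounded, $u=g$ on the lateral boundary, and
\begin{equation}\label{VI}
\begin{split}
 \iint_{\Omega_\tau}f(\nabla u)\dd x\dd t&\le\iint_{\Omega_\tau}\big[\partial_tv(v-u)+f(\nabla v)\big]\dd x\dd t\\
 &\quad+\tfrac12\|(v-g)(0)\|^2_{L^2(\Omega)}-\tfrac12\|(v-u)(\tau)\|^2_{L^2(\Omega)}
\end{split}
\end{equation}
for a.e.\ $\tau$ and all $v$ in the same class with $\partial_tv\in L^2(\Omega_T)$. The next lemma is needed only to compare our results with theirs.

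\begin{lem}
If $g$ is a $(Q,\omega)$-datum with $\partial_tg\in L^2(\Omega_T)$, then Lipschitz solutions and variational solutions of \eqref{CD} coincide.
\end{lem}

\begin{proof}
For a Lipschitz solution, test $\partial_t(u-v)=\Div\sigma-\partial_tv$ with $u-v$ and use $\sigma\cdot\nabla(v-u)\le f(\nabla v)-f(\nabla u)$. This gives \eqref{VI}.

Conversely, a variational solution lies in $C^0([0,T];L^2(\Omega))$ and has initial value $g(0)$ by \cite[Lemmas~3.1 and~3.2]{BDT}. Being uniformly Lipschitz in space, it is continuous on $\overline{\Omega_T}$. Let
\[
 v_\delta(t)=g(t)+\tfrac1\delta\int_0^te^{(s-t)/\delta}(u-g)(s)\dd s .
\]
Then $v_\delta\to u$ and $\nabla v_\delta\to\nabla u$ boundedly and in $L^2$, and $\partial_tv_\delta(v_\delta-u)\le\partial_tg(v_\delta-u)$. We insert $v=v_\delta+s\varphi$ with $\varphi\in C_0^\infty(\Omega_T)$ into \eqref{VI}, with $\tau$ close to $T$. Letting first $\delta\downarrow0$ and then $s\downarrow0$ yields
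\[
 \iint u\,\partial_t\varphi\dd x\dd t\le\iint f'(\nabla u;\nabla\varphi)\dd x\dd t,
\]
where $f'(\xi;\cdot)$ is the directional derivative. The functional $Z\mapsto\iint f'(\nabla u;Z)$ is sublinear and continuous on $L^1(\Omega_T,\R^n)$. By the Hahn--Banach theorem there is $\sigma\in L^\infty$ with $\iint\sigma\cdot\nabla\varphi=\iint u\,\partial_t\varphi$ for all $\varphi$ and $\iint\sigma\cdot Z\le\iint f'(\nabla u;Z)$ for all $Z$. The latter means that $\sigma\in\partial f(\nabla u)$ a.e.
\end{proof}

\section{Existence of solutions}

This section is devoted to the following result, from which we then deduce Theorem~\ref{thm:dini}.

\begin{prop}\label{prop:ex}
Let $g$ be a $(Q,\omega)$-datum. If every segment $[w,w+L\nu]$ with $|w|\le3Q$ absorbs $\omega$, then \eqref{CD} has a Lipschitz solution with $|\nabla u|\le M:=3Q+L$.
\end{prop}

\subsection{The regularized problem}
The functions satisfying \ref{A1} at a fixed time form a convex set that is closed under uniform convergence. Hence the averages $\frac1\delta\int_{t-\delta}^tg(x,s_+)\dd s$ are again $(Q,\omega)$-data. They converge uniformly to $g$, so by Lemma~\ref{lem:stab} we may assume that $g$ is Lipschitz in time.

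With $R=M+1$, let
\[
 \tilde f(\xi):=\sup\big\{f(\xi')+\eta\cdot(\xi-\xi'):|\xi'|\le R,\ \eta\in\partial f(\xi')\big\}+(|\xi|-R)_+^2 .
\]
This convex function has quadratic growth and equals $f$ on $B_R$. On the reflexive space $X=L^2(0,T;W_0^{1,2}(\Omega))$, the operator $\partial_t$ with zero initial value is maximal monotone. So is its sum with the everywhere defined subdifferential of the continuous convex functional $z\mapsto\iint\tilde f(\nabla z+\nabla g)$. The sum is coercive and therefore maps onto $X'$; see \cite[Chapter~32]{Zeidler}. Taking a preimage of $-\partial_tg$, we obtain $u\in(g+X)\cap C^0([0,T];L^2(\Omega))$ with
\[
 u(0)=g(0),\qquad\partial_tu=\Div\sigma,\qquad\sigma\in\partial\tilde f(\nabla u)\ \text{ a.e.}
\]
It suffices to prove $|\nabla u|\le M$. Indeed, $u$ is then continuous on $\overline{\Omega_T}$, and $\partial\tilde f(\nabla u)=\partial f(\nabla u)$.

\subsection{Construction of barriers}
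Fix $x_o,t_o,\nu,w,\ell$ as in Lemma~\ref{lem:affine}. Let $h$ and $E$ belong to the segment $[w,w+L\nu]$, and put $s(x):=\nu\cdot(x_o-x)$, which is positive in $\Omega$.

\begin{lem}\label{lem:wave}
Let $\tau\in(0,T]$, $r\in[0,L]$ and $q\le h'_+(L)$. Write $\eps=\eps(\tau)$, $s_*=\eps(q-h'_+(r))_+$, and
\begin{equation}\label{vp}
 v_p(x,t):=\ell(x)-\omega(\tau)-\frac{t_o-t}{\eps}-p\,s(x)-\eps E(p,q).
\end{equation}
If $u\ge v_r$ in $(\Omega\cap\{s\ge s_*\})\times[0,t_o]$, then $u\ge v_p$ in $\Omega\times[0,t_o]$ for every $p\in[r,L]$.
\end{lem}

\begin{proof}
Let $v=\max_{r\le p\le L}v_p$. By \eqref{concave} and Lemma~\ref{lem:affine}, $v\le g$ on $\overline\Omega\times[0,t_o]$. The function $p\mapsto ps+\eps E(p,q)$ is convex, with one-sided derivatives $s-\eps(q-h'_\pm(p))_+$.

For $s\ge s_*$ its minimum over $[r,L]$ is attained at $r$. Thus $v=v_r\le u$ outside the convex set $U=\Omega\cap\{s<s_*\}$. If $U$ is empty we are done. Otherwise $(v-u)_+$ belongs to $L^2(0,t_o;W_0^{1,2}(U))$ and vanishes at $t=0$.

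For $0<s<s_*$ the right derivative is negative at $r$ and positive at $L$. A minimum point $P(s)\in[r,L]$ therefore satisfies
\[
 h'_-(P(s))\le q-s/\eps\le h'_+(P(s)).
\]
Moreover, $P$ is monotone, and $\nabla v=w+P(s)\nu\in B_R$ a.e.\ in $U$. By the chain rule, the compact convex set of all $\eta\in\partial f(w+P(s)\nu)$ with $\eta\cdot\nu=q-s/\eps$ is nonempty. Let $\sigma_v$ be its element of least norm. This bounded measurable field depends only on $s(x)$, so that
\[
 \Div\sigma_v=-\frac{\mathrm d}{\mathrm ds}(\sigma_v\cdot\nu)=\frac1\eps=\partial_tv\qquad\text{in }U\times(0,t_o).
\]
Since $\sigma_v\in\partial\tilde f(\nabla v)$, Lemma~\ref{lem:comp} gives $v\le u$ in $U\times[0,t_o]$.
\end{proof}

\subsection{The gradient bound}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
\emph{Step 1: The estimate at the boundary.}
Take a chain on $[w,w+L\nu]$, and let $v^k_p$ be the function \eqref{vp} with $\tau=\tau_k$ and $q=q_k$. We claim that
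\begin{equation}\label{ind}
 u\ge v_p^k\quad\text{in }\Omega\times[0,t_o]\quad\text{for all }p\in[r_k,L].
\end{equation}
For $k=0$ this follows by comparing $u$ with the stationary solution $\ell-\omega(T)$. Suppose it holds for $k-1$. From \eqref{chain} and $\eps(\tau_k)\le\eps(\tau_{k-1})$ we get $v^k_{r_k}\le v^{k-1}_{r_k}\le u$, and Lemma~\ref{lem:wave} gives \eqref{ind} for $k$.

For $k=N$, $p=L$ and $t=t_o$ we find $u(\cdot,t_o)\ge\ell-Ls-\omega(\tau_N)$, where $\tau_N$ is arbitrarily small. The hypotheses are invariant under replacing $u,g,f(\xi)$ by $-u,-g,f(-\xi)$. Hence, for every $t$ and a.e.\ $x\in\Omega$,
\begin{equation}\label{bdry}
 |u(x,t)-g(x_o,t)|\le M|x-x_o|\qquad\text{for all }x_o\in\partial\Omega .
\end{equation}

\emph{Step 2: Translation.}
Let $y\in\R^n$, $U=\Omega\cap(\Omega-y)$ and $z(x,t)=u(x+y,t)-u(x,t)-M|y|$. If $x'\in\partial U$, then $x'$ or $x'+y$ lies on $\partial\Omega$. Using that point as $x_o$ in \eqref{bdry} gives $z(x,t)\le2M|x-x'|$. Thus $z_+\le2M\operatorname{dist}(\cdot,\partial U)$, and $z_+\in L^2(0,T;W_0^{1,2}(U))$. Also $z(\cdot,0)\le0$. Lemma~\ref{lem:comp} yields $z\le0$, and therefore $|\nabla u|\le M$.
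\end{proof}

\subsection{Proof of Theorem~\ref{thm:dini}}
A segment absorbs $\omega$ if there are $0=p_0<p_1<\dots\le L$ and $T=\tau_0>\tau_1>\dots\to0$ with
\begin{equation}\label{simple}
 E\big(p_{j-1},h'_+(p_j)\big)\ge\frac{\omega(\tau_{j-1})\,\omega(\tau_j)}{\tau_j}\qquad\text{for all }j\ge1 .
\end{equation}
Indeed, $r_j=p_{j-1}$ and $q_j=h'_+(p_j)$ satisfy $E(r_j,q_{j-1})=0$ and hence \eqref{chain}. We choose the times by
\begin{equation}\label{dyadic}
 \tau_0=T,\qquad\omega(\tau_j)=\omega_j:=2^{-j}\omega(T).
\end{equation}
The right-hand side of \eqref{simple} is then $a_j=2\omega_j^2/\tau_j$, and
\[
 \sum_{j\ge1}\sqrt{a_j}=2\sqrt2\sum_{j\ge1}\frac{\omega_j-\omega_{j+1}}{\sqrt{\tau_j}}\le2\sqrt2\,\D(\omega)<\cL(S)
\]
for each segment $S$ in \eqref{length}. Define recursively
\[
 p_j:=\sup\{p\in(p_{j-1},L]:\cE(p_{j-1},p)\le a_j\}.
\]
By \eqref{excess}, $p_j>p_{j-1}$ and $\cE(p_{j-1},p_j)\le a_j$. The definition of $\cL(S)$ excludes $p_j=L$. Letting $p\downarrow p_j$ in $\cE(p_{j-1},p)>a_j$ gives \eqref{simple}, and Proposition~\ref{prop:ex} applies. The last assertion of the theorem follows from \eqref{log}. \qed

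\begin{remark}\label{rem:T}
Our bound does not involve $\Omega$. For superlinear $f$ one can instead obtain a bound that involves $\diam\Omega$ but not $T$, as in \cite{BDT}. Let $T\ge1$, and choose $L_1$ such that $q:=h'_+(0)+\omega(1)\diam\Omega\le h'_+(L_1)$ whenever $|w|\le3Q$ and $|\nu|=1$. Replace $M$ by $M+L_1$. Lemma~\ref{lem:wave}, with $\tau=1$, $r=0$ and $L_1$ in place of $L$, has a void hypothesis because $s_*=\diam\Omega$. Its conclusion implies the case $k=0$ of \eqref{ind} with $\tau_0=1$ and with $\ell-L_1s$ in place of $\ell$. Therefore Theorem~\ref{thm:dini} remains true with $\D(\omega|_{[0,1]})$ in place of $\D(\omega)$ and $3Q+L_1$ in place of $3Q$.
\end{remark}

\section{Lower bounds for the gradient}

Fix a segment $S=[w,w+L\nu]$, and write
\[
 B_\varrho^-:=\{|x|<\varrho,\ x\cdot\nu<0\},\qquad C_w:=\max_{|\xi|\le1}f(w+\xi)-f(w).
\]
We say that a function $\gamma$ on $[0,T]$ \emph{forces the slope $L$ in $B_\varrho^-$} if $\|\nabla u-w\|_{L^\infty}\ge L$ for every Lipschitz solution $u$ of $\eqref{CD}_1$ in $B^-_\varrho\times(0,T)$ such that
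\[
 u\le w\cdot x+\gamma(t)\ \text{ on the parabolic boundary},\qquad u(0,t)=\gamma(t)\ \text{ for all }t .
\]
When proving this property we may assume $w=0$, by passing to $u-w\cdot x$ and $f(w+\cdot)$. We will use the function
\[
 G(p,q):=h(p)-pq+\max_{|p'|\le L}\big[p'q-h(p')\big].
\]
For $|p|\le L$ it is nonnegative and $2L$-Lipschitz in $q$, and $\min_{[-L,L]}G(\cdot,q)=0$.

\subsection{Nested upper barriers}

\begin{lem}\label{lem:force}
Let $\eps_0\ge\dots\ge\eps_N>0$, and let $\varphi_j-\eps_jh$ be affine, with
\[
 \varphi_0\ge\dots\ge\varphi_N\ \text{ on }[-L,L],\qquad(\varphi_N)'_-(L)<0 .
\]
Let $0=t_0<\dots<t_{N+1}\le T$. Suppose that $\gamma=\beta-b$ on $[0,t_{N+1}]$, where $\beta$ is continuous with $\beta'=n/\eps_j$ on $(t_j,t_{j+1})$, and $b\ge0$ is nonincreasing with
\[
 b(0)\ge\varphi_0(0),\qquad b(t_{j+1})\ge\min_{[-L,L]}\varphi_j,\qquad b(t_{N+1})=\varphi_N(L).
\]
Then $\gamma$ forces the slope $L$ in $B_\varrho^-$ for every $\varrho>2(b(0)+\eps_0C_w)/\min\{1,L\}$.
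\end{lem}

\begin{proof}
Let $w=0$. We first construct functions $F_j$ on $\R^n$ such that $F_j-\eps_jf$ is affine, $F_j(p\nu)=\varphi_j(p)$, and $F_0\ge\dots\ge F_N$ on $\overline B_L$.

Put $\delta=-(\varphi_N)'_-(L)>0$. By the chain rule, the component of $\nabla(F_N-\eps_Nf)$ orthogonal to $\nu$ can be chosen so that $-\delta\nu\in\partial F_N(L\nu)$. Suppose $F_j$ is given, and let $\mu=\eps_{j-1}-\eps_j\ge0$. The affine function $\mu h+\varphi_j-\varphi_{j-1}$ lies below $\mu h$ on $[-L,L]$. By the Hahn--Banach theorem it extends from the line $\R\nu$ to an affine function $A$ with $A\le\mu f$ on $\overline B_L$. Take $F_{j-1}=F_j+\mu f-A$.

Let $\Phi_j(x)=\max_{|\xi|\le L}[\xi\cdot x-F_j(\xi)]$, so that $\Phi_0\le\dots\le\Phi_N$. For $|\xi|\le L$ and $0\le s\le\delta$ we have $F_N(\xi)\ge\varphi_N(L)+s(L-\xi\cdot\nu)$. Hence
\begin{equation}\label{steep}
 \Phi_N(-s\nu)\le-b(t_{N+1})-Ls\qquad\text{for }0\le s\le\delta .
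\end{equation}
In particular $\Phi_0(0)\le0$. With $y=\nabla(F_0-\eps_0f)$ we also have
\[
 \Phi_0(x)\ge\min\{1,L\}\,|x-y|-\eps_0C_w-b(0).
\]
Thus $\{\Phi_0\le0\}$ contains $0$ and has diameter less than $\varrho$, so that $\Phi_j>0$ on $\{|x|=\varrho\}$. On $\{x\cdot\nu=0\}$, the choices $\xi=p\nu$ give $\Phi_j\ge-b(t_{j+1})$. Together,
\[
 \Phi_j+\beta\ge\gamma\qquad\text{on }\partial B_\varrho^-\times[t_j,t_{j+1}].
\]
The choice $\xi=0$ gives $\Phi_0+\beta(0)\ge\gamma(0)$ everywhere.

Now let $u$ be as in the definition above and suppose $\|\nabla u\|_{L^\infty}<L$. Lemma~\ref{lem:cellina}, applied successively for $j=0,\dots,N$, shows that $u\le\Phi_j+\beta$ for $t\in[t_j,t_{j+1}]$. By \eqref{steep}, $u(-s\nu,t_{N+1})\le u(0,t_{N+1})-Ls$ for small $s>0$. This is a contradiction.
\end{proof}

\subsection{The dichotomy}

\begin{prop}\label{prop:dich}
For every modulus $\omega$ there is a nondecreasing $\gamma\colon[0,T]\to\R$, depending only on $n$ and $\omega$, with
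\[
 |\gamma(t)-\gamma(t')|\le(3n+4)\,\omega(|t-t'|)
\]
and the following property. If $L\ge1$ and $S$ does not absorb $\omega$, then $\gamma$ forces the slope $L$ in $B^-_\varrho$, where $\varrho=9\omega(T)+2C_w\eps(T)$.
\end{prop}

\begin{proof}
\emph{Step 1: The datum.}
Take $\tau_j,\omega_j$ from \eqref{dyadic}, and let $\eps_j=\eps(\tau_j)$ and $t_j=T-\tau_j$. Define $\tilde\omega$ by $\tilde\omega(0)=0$ and $\tilde\omega'=n/\eps_j$ on $(\tau_{j+1},\tau_j)$. It is concave, and for $\tau\in[\tau_{j+1},\tau_j]$,
\[
 \tilde\omega(\tau)\le\frac{n\tau}{\eps_j}+n\sum_{i>j}\omega_i\le n\omega(\tau)+n\omega_j\le3n\omega(\tau).
\]
We set $\beta(t)=-\tilde\omega(T-t)$, $b(t)=4\omega(T-t)$ and $\gamma=\beta-b$. The estimate for $\gamma$ follows by subadditivity. Note that $b(t_{j+1})=2\omega_j$.

\emph{Step 2: A recursive construction.}
We construct numbers $q_0<q_1<\dots$, points $r_j\in[0,L]$, and continuous functions $M_j$ on $[0,L]$ such that, with $m_j:=\eps_jG(\cdot,q_j)+2\omega_j$,
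\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $M_j-\eps_jh$ is convex, $m_j\le M_j$, and $\min M_j=2\omega_j$;
\item\label{P2} for each $p\in[0,L]$ there is $i\le j$ with $r_i\le p$ and $M_j(p)=m_i(p)$.
\end{enumerate}
We start from $q_0=h'_+(0)$, $r_0=0$ and $M_0=m_0$. Let $j\ge1$. The strict inequality
\[
 \eps_jG(\cdot,q)+2\omega_j<M_{j-1}\quad\text{on }[0,L]
\]
holds for $q=q_{j-1}$ by \ref{P1}. It fails for large $q$, since $G(0,q)\to\infty$. Let $q_j>q_{j-1}$ be the first value at which it fails. Then $m_j\le M_{j-1}$, with equality at some $r_j\in[0,L]$. We define
\[
 M_j:=M_{j-1}\ \text{ on }[0,r_j],\qquad M_j:=m_j\ \text{ on }[r_j,L].
\]
Then $m_j\le M_j\le M_{j-1}$, and \ref{P2} holds. The function $M_j-\eps_jh$ arises from the convex function $M_{j-1}-\eps_jh$ by following a supporting line to the right of $r_j$. It is therefore convex.

Let $p_j\in[-L,L]$ be a zero of $G(\cdot,q_j)$. For $q\in[q_{j-1},q_j)$, the choice of $q_j$ and the definition of $G$ give
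\[
 0>G(r_j,q)-G(r_j,q_j)\ge(r_j-p_j)(q_j-q).
\]
Hence $r_j<p_j$ and $M_j(p_j)=2\omega_j$. This completes the proof of \ref{P1}.

\emph{Step 3: If $q_j\le h'_+(L)$ for all $j$, then $S$ absorbs $\omega$.}
In this case \eqref{Emax} shows that $G(\cdot,q_i)\ge E(\cdot,q_i)$ on $[0,L]$ for all $i$. It also shows that $G(r_j,q_j)=E(r_j,q_j)$ for $j\ge1$, because $r_j<p_j$. By \ref{P2}, every $j\ge1$ has a predecessor $i<j$ with $r_i\le r_j$ and $m_j(r_j)=M_{j-1}(r_j)=m_i(r_j)$. Consequently,
\[
 \eps_jE(r_j,q_j)\ge\eps_iE(r_j,q_i)+2(\omega_i-\omega_j)\ge\eps_iE(r_j,q_i)+\omega_i .
\]
Following predecessors from $j$ down to $0$, and replacing $q_0$ by $-\infty$, we obtain a chain that ends at $\tau_j$. Since $\tau_j\to0$, the segment absorbs $\omega$.

\emph{Step 4: Conclusion.}
By hypothesis and Step~3, $q_N>h'_+(L)$ for some $N$. Then $\varphi_N:=m_N$ satisfies $(\varphi_N)'_-(L)<0$, $\varphi_N(L)=2\omega_N$, and $\varphi_N\le M_N$ on $[0,L]$.

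Suppose that $\varphi_j-\eps_jh$ is affine and $\varphi_j\le M_j$ on $[0,L]$. The function $\varphi_j-\eps_{j-1}h$ is finite and concave on $\R$, and on $[0,L]$ it lies below the convex function $M_{j-1}-\eps_{j-1}h$. Hence there is an affine $a$ that lies above the former on $\R$ and below the latter on $[0,L]$. We put $\varphi_{j-1}:=\eps_{j-1}h+a$. Then $\varphi_{j-1}\ge\varphi_j$ on $\R$ and $\varphi_{j-1}\le M_{j-1}$ on $[0,L]$.

The resulting functions satisfy $\min_{[-L,L]}\varphi_j\le2\omega_j=b(t_{j+1})$ and $\varphi_0(0)\le M_0(0)=2\omega_0\le b(0)$. Lemma~\ref{lem:force} now gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}
Proposition~\ref{prop:ex} shows that (iii) implies (ii), and (ii) implies (i). Assume (i).

\emph{Step 1: A single ray.}
Fix $w,\nu,\Lambda$. The half-ball and the datum $w\cdot x+\gamma(t)$ that Proposition~\ref{prop:dich} associates with $\Lambda\omega$ do not depend on $L$. This problem has a Lipschitz solution, so $[w,w+L\nu]$ absorbs $\Lambda\omega$ for all large $L$. The first inequality of a chain gives $E(0,h'_+(L))\ge\Lambda^2\omega(T)/\eps(T)$. As $\Lambda$ is arbitrary,
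\begin{equation}\label{Einf}
 E(0,h'_+(L))\to\infty\qquad\text{as }L\to\infty .
\end{equation}
In particular, $h'$ is not eventually constant.

\emph{Step 2: Localization at small scales.}
Suppose that (iii) fails. After renaming $\Lambda\omega$ as $\omega$, there are $(w_i,\nu_i)\to(w,\nu)$ and $L_i\to\infty$ such that $S_i=[w_i,w_i+L_i\nu_i]$ does not absorb $\omega$. Let $h_i,E_i$ belong to $S_i$.

Choose $L$ such that $[w,w+L\nu]$ absorbs $2\omega$, and then $L'>L$ with $h'_+(L)<h'_-(L')$. Since $h_i\to h$ locally uniformly, $h'_+(L)<(h_i)'_+(L')$ for large $i$. By \eqref{Emax} with $L'$ in place of $L$, we have $E_i(r,q)\to E(r,q)$ for $r\in[0,L]$ and $q\le h'_+(L)$. Thus every chain for $2\omega$ on $[w,w+L\nu]$ is, for large $i$, a chain for $\omega$ on $[w_i,w_i+L'\nu_i]$.

We must have $\eps(0+)=0$. Otherwise \eqref{Einf} allows us to take $L$ so large that $\eps(0+)E(0,h'_+(L))>\omega(T)$. Then $N=1$, $r_1=0$, $q_1=h'_+(L)$ and any $\tau_1$ define a chain on $S_i$ for all large $i$, a contradiction.

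Let $w_i'=w_i+L'\nu_i$. Chains on consecutive segments can be concatenated, because $E_i(r,q)=0$ for $r\ge L'$ and $q\le(h_i)'_+(L')$. Hence, along a subsequence, there are $T_i\downarrow0$ such that $[w_i',w_i'+(L_i-L')\nu_i]$ does not absorb $\omega|_{[0,T_i]}$. Proposition~\ref{prop:dich} provides functions $\gamma_i$ on $[0,T_i]$ that force the slope $L_i-L'$ in half-balls of radii $\varrho_i\to0$. Passing to a further subsequence, we may assume for all $i\ge1$ that
\[
 \varrho_i\le8^{-i-1},\qquad T_i\le2^{-i-2}T,\qquad\omega(T_i)\le2^{-i},\qquad|w_i'-w-L'\nu|\le2^{-i-1}.
\]
These properties persist for subsequences.

\emph{Step 3: One domain.}
We need a convex $\Omega\subset B_1$ and points $x_i\in\partial\Omega$ such that
\[
 \Omega\cap B_{\varrho_i}(x_i)=B_{\varrho_i}(x_i)\cap\{(x-x_i)\cdot\nu_i<0\}.
\]
If $\nu_i=\nu$ along a subsequence, a half-ball will do. Otherwise choose coordinates $x=(x',x_n)$ with $\nu=-e_n$. Along a subsequence, $\nu_i$ is a positive multiple of $(a_i,-1)$, where $|a_1|\le1$ and $0<|a_{i+1}|\le|a_i|/8$. Let
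\[
 \Omega:=B_1\cap\Big\{x_n>\sup_i\big(a_i\cdot x'-8^{-i}|a_i|\big)\Big\}.
\]
On the ball in $\R^{n-1}$ with center $x_i'=2\cdot8^{-i}a_i/|a_i|$ and radius $\frac12 8^{-i}$, the $i$-th term of the supremum is at least $\frac12 8^{-i}|a_i|$. The earlier terms are negative there, and the later ones are at most $\frac5{16}8^{-i}|a_i|$. So we may take $x_i=(x_i',8^{-i}|a_i|)$.

\emph{Step 4: One datum.}
Let $I_i$ be the closed interval of length $T_i$ that starts at $T-2^{-i}T$. We define a continuous function $g(x,t)=W(t)\cdot x+\Gamma(t)$ as follows. Before $I_1$, both $W$ and $\Gamma$ are constant. On $I_i$, $W=w_i'$ and the graph of $\Gamma$ is a translate of that of $\gamma_i$. Between $I_i$ and $I_{i+1}$, both are affine and $\Gamma$ increases by $2^{-i}$.

This gap has length at least $2^{-i-2}T$, and the variation of $g(x,\cdot)$ after the start of $I_i$ is at most $C2^{-i}$. Hence $g(x,\cdot)$ changes by at most $C\tau$ on an interval of length $\tau$ that meets two of the $I_i$, and by at most $C\tau+(3n+4)\omega(\tau)$ on any other. Since $\tau\le\eps(T)\omega(\tau)$, $g$ is a $(Q,\Lambda\omega)$-datum for suitable $Q$ and $\Lambda$.

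By (i) there is a Lipschitz solution $u$. As $g$ is affine in $x$ and nondecreasing in $t$ on $\overline\Omega$, comparison with the stationary solutions $g(\cdot,t_o)$ gives $u\le g$. Restricting $u$ to $(\Omega\cap B_{\varrho_i}(x_i))\times I_i$, we conclude that $\|\nabla u-w_i'\|_{L^\infty}\ge L_i-L'\to\infty$. This is a contradiction. \qed

\section{Optimality of the Dini condition and proof of Theorem~\ref{thm:opt}}

\subsection{Proof of assertion (a)}
Let $\gamma(t)=-\omega(T-t)$, and suppose that $u$ is a Lipschitz solution with $|\nabla u|\le M$. Extend $z=u-\gamma$ by zero outside $\Omega$. Then $z(\cdot,t)$ is $M$-Lipschitz on $\R^n$, and $z\le0$ by comparison with constants.

If $\partial\Omega$ has a flat piece, we put $\kappa=0$ and place the origin in it. Otherwise we put $\kappa=1$ and place the origin at a point where an interior ball touches $\partial\Omega$. In both cases, with $\nu$ the outer normal at $0$,
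\begin{equation}\label{geom}
 x\cdot\nu\ge-C\kappa|x|^2\qquad\text{for all }x\notin\Omega\text{ near }0 .
\end{equation}
Let $R=M+1$, $C_0=\max_{\overline B_R}|f|$, and
\[
 H(\eta):=\max_{|\xi|\le R}[\xi\cdot\eta-f(\xi)],\qquad k(q):=\min_{\eta\cdot\nu=q}H(\eta).
\]
Both functions are convex and $R$-Lipschitz, and $\big|H(\eta)-R|\eta|\big|\le C_0$. Let $\eta(q)$ realize the minimum, and let $\underline q$ be a minimum point of $k$. Below, $J$ is a large integer, and no constant depends on $J$.

\emph{Step 1: The time steps.}
Let $\eps_j=2^{-j}$, and let $\lambda_j$ be the length of the interval $\{\omega'\ge2n/\eps_j\}$. Then $\lambda_j\downarrow0$ and
\[
 \int_{\lambda_{j+1}}^{\lambda_j}\frac{\omega'}{\sqrt\tau}\dd\tau\le\frac{8n}{\eps_j}\sqrt{\lambda_j-\lambda_{j+1}} .
\]
We set
\[
 a_j:=\min\Big\{1,\frac{\lambda_j-\lambda_{j+1}}{2\eps_j^2}\Big\},\qquad
 l_j:=\eps_j^2a_j+\kappa\eps_j^{11/4},\qquad t_j:=T-\sum_{i\ge j}l_i .
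\]
Since $\D(\omega)=\infty$, we have $\sum\sqrt{a_j}=\infty$. If $\kappa=1$, then $\lambda_j\ge c\,\eps_j^{5/2}$ for large $j$. In both cases $T-t_j\le\lambda_j$ for $j\ge J$, so that
\begin{equation}\label{speed}
 \gamma'\ge2n/\eps_j\qquad\text{a.e.\ on }(t_j,T).
\end{equation}

\emph{Step 2: An unbounded sequence.}
Put $q_J=\underline q$. For $j>J$ let $d_j$ be the largest $d\in[0,\sqrt{a_j}]$ with
\begin{equation}\label{second}
 k(q_{j-1}+d)+k(q_{j-1}-d)-2k(q_{j-1})\le a_j,
\end{equation}
and let $q_j=q_{j-1}+d_j$. Denote by $\mathcal M$ the uncentered maximal function of the finite measure $k''$. If $d_j<\sqrt{a_j}$, then equality holds in \eqref{second}, and
\[
 a_j\le d_j\,k''\big((q_{j-1}-d_j,q_j)\big)\le2d_j^2\,\mathcal M(q)\qquad\text{for all }q\in(q_{j-1},q_j).
\]
In either case $\sqrt{a_j}\le\int_{q_{j-1}}^{q_j}(1+\sqrt{2\mathcal M})\dd q$. By the weak type $(1,1)$ inequality, $\sqrt{\mathcal M}$ is locally integrable. Therefore $q_j\to\infty$. Let $N\ge J$ be the first index with $q_N\ge2C_0+2$. As $d_j\le1$, we have $|q_j|\le C$ for $J\le j\le N$.

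\emph{Step 3: The barriers.}
Define $\zeta_N=\eta(q_N)$ and $\zeta_{j-1}=\frac12\zeta_j+\frac12\eta(q_{j-1}-d_j)$ for $J<j\le N$. Then $\zeta_j\cdot\nu=q_j$ and $|\zeta_j|\le C$. The functions
\[
 \Phi_j(x):=\eps_j\big[H(\zeta_j+x/\eps_j)-k(q_j)\big]
\]
are of the form considered in Lemma~\ref{lem:cellina}. The point $\zeta_{j-1}+x/\eps_{j-1}$ is the midpoint of $\zeta_j+x/\eps_j$ and $\eta(q_{j-1}-d_j)$. The convexity of $H$ and \eqref{second} thus give
\begin{equation}\label{nest}
 \Phi_{j-1}\le\Phi_j+\eps_ja_j .
\end{equation}
We have $\Phi_j(x)\ge R|x|-C\eps_j$. Since $k$ is nondecreasing on $[\underline q,\infty)$, we also have $\Phi_j(x)\ge R\min\{x\cdot\nu,0\}$. By \eqref{geom}, for large $J$,
\begin{equation}\label{outside}
 \Psi_j:=\Phi_j+C_1\kappa\eps_j^2\ge0\qquad\text{on }\R^n\setminus\Omega
\end{equation}
with a suitable constant $C_1$. We take $J$ so large that $3C_1\eps_J^{1/4}\le1$.

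\emph{Step 4: Comparison.}
We claim that $z(\cdot,t_{j+1})\le\Psi_j$ on $\R^n$ for $J\le j\le N$. For $j=J$ this holds because $z\le0\le\Phi_J$. If it holds for $j-1$, then by \eqref{nest},
\[
 z(\cdot,t_j)\le\Psi_j+\eps_ja_j+3C_1\kappa\eps_j^2\le\Psi_j+l_j/\eps_j .
\]
Let $v=\Psi_j+\gamma(t_{j+1})-n(t_{j+1}-t)/\eps_j$. By \eqref{speed}, $v-\gamma\ge\Psi_j+n(t_{j+1}-t)/\eps_j$ for $t\in[t_j,t_{j+1}]$. In view of \eqref{outside} and $t_{j+1}-t_j=l_j$, we have $u\le v$ on the parabolic boundary of $\Omega\times[t_j,t_{j+1}]$. Lemma~\ref{lem:cellina} and \eqref{outside} give the claim for $j$.

Finally, we evaluate the claim for $j=N$ at $x=-\eps_N\zeta_N$. Since $z(0,\cdot)=0$,
\[
 -M|\zeta_N|\le H(0)-H(\zeta_N)+C_1\eps_N\le2C_0+1-R|\zeta_N| .
\]
Hence $q_N\le|\zeta_N|\le2C_0+1$, contrary to the choice of $N$. \qed

\subsection{Proof of assertion (b)}
Choose $0=p_0<\dots<p_N=L$ and $\delta>0$ such that the numbers $a_0:=3L\delta$ and $a_j:=\cE(p_{j-1},p_j)+3L\delta$ satisfy $4\sqrt n\sum_{j=0}^N\sqrt{a_j}\le d$. Let $q_j=h'_-(p_j)+\delta$, and let $Z_j$ be the zero set of $G(\cdot,q_j)$ in $[-L,L]$. Then $Z_j\subset[p_j,L]$ and $G(0,q_0)\le a_0$.

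Let $j\ge1$. On $[-L,\max Z_{j-1}]$ we have $h'\le q_{j-1}\le q_j$ a.e., so $G(\cdot,q_j)$ is nonincreasing there. Thus
\[
 G(\cdot,q_j)\le G(p_{j-1},q_j)\le\cE(p_{j-1},p_j)+2L\delta<a_j\qquad\text{on }Z_{j-1}.
\]
Fix $\eps_0>0$ with $\eps_0^2\sum_ja_j\le nT$. By compactness we can successively choose $\eps_j\in(0,\eps_{j-1}]$ with
\[
 \eps_jG(\cdot,q_j)\le\eps_{j-1}G(\cdot,q_{j-1})+\eps_ja_j\qquad\text{on }[-L,L].
\]
Put $t_0=0$ and $t_{j+1}=t_j+\eps_j^2a_j/n$. Let $\beta$ be continuous with $\beta'=n/\eps_j$ on $(t_j,t_{j+1})$ and $\beta=0$ on $[t_{N+1},T]$, and let $b=-\beta$. Then $b(t_j)-b(t_{j+1})=\eps_ja_j$. Hence the functions $\varphi_j=\eps_jG(\cdot,q_j)+b(t_{j+1})$ satisfy the hypotheses of Lemma~\ref{lem:force}, and $\gamma=2\beta$ forces the slope $L$ in a large half-ball.

Since $\gamma$ is convex on $[0,t_{N+1}]$ and constant afterwards, $g=w\cdot x+\gamma(t)$ is a $(|w|,\omega)$-datum for the modulus $\omega(\tau)=-\gamma((t_{N+1}-\tau)_+)$. Moreover,
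\[
 \D(\omega)\le\sum_{j=0}^N\frac{2n}{\eps_j}\cdot2\sqrt{t_{j+1}-t_j}=4\sqrt n\sum_{j=0}^N\sqrt{a_j}\le d .
\]
This proves (b). \qed

\section{Critical exponents and proof of Corollary~\ref{cor:ex}}

We first give a way to exclude chains.

\begin{lem}\label{lem:nochain}
Let $\Delta=h'_+(L)-h'_+(0)$. Suppose that there are $0=s_0<\dots<s_I=L$ and $T=\vartheta_0>\dots>\vartheta_I>0$ with $\omega(\vartheta_i)\le\frac12\omega(\vartheta_{i-1})$, such that each interval $[s_{i-1},s_i]$ is of one of the following two types:
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $h$ is affine on it, and $\eps(\vartheta_i)\,\Delta\,(s_i-s_{i-1})\le\frac12\omega(\vartheta_{i-1})$;
\item $\eps(T)\,\Delta\,(s_i-s_{i-1})\le\frac12\omega(\vartheta_{i-1})$.
\end{enumerate}
Then $[w,w+L\nu]$ does not absorb $\omega$.
\end{lem}

\begin{proof}
Let $B$ be the piecewise affine interpolation of the values $B(s_i)=\omega(\vartheta_i)$. Given a chain, put $m_k=\eps(\tau_k)E(\cdot,q_k)$, so that $|m_k'|\le\eps(\tau_k)\Delta$ on $[0,L]$. We show by induction that
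\begin{equation}\label{front}
 m_k+\omega(\tau_k)\ge B\qquad\text{on }[r_k,L].
\end{equation}
This is clear for $k=0$. If it holds for $k-1$, then $m_k(r_k)\ge B(r_k)$ by \eqref{chain}. The function $m_k-B$ is nondecreasing on intervals of type (2), and on those of type (1) with $\tau_k\le\vartheta_i$. So the inequality $m_k\ge B$ propagates to the right of $r_k$, either up to $L$ or up to a point $p$ of an interval $[s_{i-1},s_i]$ of type (1) with $\tau_k>\vartheta_i$. In the second case \eqref{front} holds on $[s_i,L]$, because $B\le\omega(\tau_k)$ there. It then holds on $[p,s_i]$ as well, since both sides are affine there.

Evaluating \eqref{front} at $L$ gives $\omega(\tau_N)\ge\omega(\vartheta_I)>0$ for every chain.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
(a) If $\omega(\tau)/\tau$ is unbounded, then $\eps(0+)=0$. Divide any initial segment of the ray into its affine pieces. Choosing the $\vartheta_i$ successively small enough, we make all pieces of type (1). By Lemma~\ref{lem:nochain}, condition (iii) of Theorem~\ref{thm:char} fails.

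(b) Let $\lambda=\theta/(1-\theta)>1$ and $f(\xi)=\sum_{l=1}^n\psi(\xi_l)$, where $\psi$ is even, vanishes near $0$, and satisfies
\[
 \psi''=\sum_{m\ge1}\sum_{j\ge1}2^{-j}\,\delta_{m-\exp(-\lambda^j)}\qquad\text{on }(0,\infty).
\]
Each interval $(m-1,m)$ has mass one, so $f$ is convex and of quadratic growth.

Let $\omega(\tau)=\tau^\alpha$ with $\alpha<\theta$. Lowering $\alpha$ enlarges the class of data, so we may assume $\alpha>\frac12$. Then $\kappa:=\alpha/(1-\alpha)\in(1,\lambda)$. We apply Lemma~\ref{lem:nochain} to $[0,Le_1]$ with an arbitrary integer $L\ge1$; here $h=\psi$. Suppose the construction has reached the point $m-1$. We take the atoms $m-\exp(-\lambda^j)$, $j=1,2,\dots$, as the next division points, and each time we replace the current $\vartheta$ by $c\,\vartheta^\kappa$. For small $c=c(\alpha,\Delta,T)>0$, this at least halves $\omega(\vartheta)$ and produces intervals of type (1). After $j$ steps we have $\vartheta\ge\exp(-C\kappa^j)$ with $C$ independent of $j$, while the remaining distance to $m$ is $\exp(-\lambda^j)$. Since $\kappa<\lambda$, the remaining interval is of type (2) for large $j$. Thus we reach $m$, and eventually $L$, in finitely many steps. Hence no segment $[0,Le_1]$ absorbs $\omega$, and $\omega$ is not admissible.

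Now let $\theta<\alpha\le1$, so that $\mu:=\alpha-\lambda(1-\alpha)>0$. Given $Q$ and $\Lambda$, we verify \eqref{simple} for $\Lambda\tau^\alpha$. Let $|w|\le Q$ and $|\nu|=1$. By symmetry we may assume $\nu_1\ge n^{-1/2}$. For $A>0$, an integer $m>Q+1$, and $j\ge1$, define $\tau_j$ and $p_j$ by
\[
 \tau_j=\exp(-A\lambda^j),\qquad w_1+p_j\nu_1=m-\exp(-\lambda^j).
\]
In \eqref{excess} we keep only the contribution of $\psi(\xi_1)$. For $j\ge2$ this gives
\[
 E(p_{j-1},h'_+(p_j))\ge2^{-j}\big(e^{-\lambda^{j-1}}-e^{-\lambda^j}\big)\ge\exp\big(-C(\lambda)\lambda^{j-1}\big),
\]
whereas the right-hand side of \eqref{simple} equals $\Lambda^2\exp(-A\mu\lambda^{j-1})$. We fix $A$ so large that $\tau_1<T$ and that \eqref{simple} holds for all $j\ge2$. As $m\to\infty$, we have $E(0,h'_+(p_1))\to\infty$ uniformly in $w$ and $\nu$. So \eqref{simple} also holds for $j=1$ if $m$ is large. Condition (iii) of Theorem~\ref{thm:char} follows with $L=\sqrt n\,(m+Q)$.
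\end{proof}

\end{document}
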